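\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\IC{{\mathbb C}}
\def\IR{{\mathbb R}}
\def\cH{{\mathcal H}}
\def\cF{{\mathcal F}}
\def\cK{{\mathcal K}}
\def\cS{{\mathcal S}}
\def\BH{{\mathcal B(\cH)}}
\def\la{\langle}
\def\ra{\rangle}
\def\cl{{\bf Cl}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Higher rank numerical ranges: an elementary proof]
{Higher rank numerical ranges and low rank perturbations:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Poon and Sze proved that if $A$ is a matrix or a normal operator
and $1\le r<k$, then the rank-$k$ numerical range $\Lambda_k(A)$ is the
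intersection of the sets $\Lambda_{k-r}(A+F)$, where $F$ runs over an
explicit family of operators of rank $r$. We give a short proof that
assumes no result on numerical ranges. For matrices, an induction and
Lagrange interpolation replace the canonical form under
${}^*$congruence and the Fan--Pall theorem. For normal operators, one
covering of the circle treats interior and boundary points together.
The same lemmas give the closure and the relative interior of
$\Lambda_k(A)$ for every operator $A$, and the intersection formulas
for $\Lambda_\infty(A)$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\cH$ is a complex Hilbert space, not necessarily
separable, and $\BH$ is the set of its bounded operators, written $M_n$
when $\cH=\IC^n$. The \emph{rank-$k$ numerical range} of $A\in\BH$ is
$$\Lambda_k(A)=\{\lambda\in\IC: PAP=\lambda P \text{ for an orthogonal
projection $P$ of rank } k\}.$$
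Thus $\Lambda_1(A)$ is the usual numerical range $W(A)$. Choi, Kribs and
\.Zyczkowski \cite{CKZ} were led to these sets by quantum error
correction, where a code is a subspace on which certain operators
compress to scalars \cite{KL}.

Let $1\le r<k\le\dim\cH$ with $k$ finite. Write $\cF_r$ for the
operators of rank at most $r$, and put
$$\cS_r(A)=\{2e^{i\xi}\|A\|P:\ \xi\in\IR,\ P \text{ an orthogonal
projection of rank } r\}.$$
Li, Poon and Sze \cite{LPS} showed that
$\Lambda_k(A)\subseteq\Lambda_{k-r}(A+F)$ for all $F\in\cF_r$. Their
main theorem is that, when $A$ is normal or $\dim\cH<\infty$,
\begin{equation}\label{main-eq}
\Lambda_k(A)=\bigcap_{F\in\cS}\Lambda_{k-r}(A+F)
\qquad\text{whenever}\quad \cS_r(A)\subseteq\cS\subseteq\cF_r .
\end{equation}
See \cite[Theorems 3.1, 3.4 and 4.5]{LPS}. For general operators
(\ref{main-eq}) fails \cite[Example 3.5]{LPS}. Our aim is a simple proof
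of this theorem, which appears below as Theorem \ref{main}.

The earlier proofs have several layers. The matrix case rests on the
description of $\Lambda_k(A)$ by half planes due to Li and Sze
\cite{LS}, which contains the convexity theorem of Woerdeman \cite{W}.
Li and Sze go through the blocks of the canonical form under
${}^*$congruence and apply the imbedding theorem of Fan and Pall
\cite{FP}. From their result, \cite{LPS} first determines the interior
of $\Lambda_k(A)$ in infinite dimensions. It then reaches the boundary
points for a normal operator by a long case analysis, which uses results
of Anderson and Stampfli \cite{AS} on the essential numerical range. Dey
and Mukherjee \cite{DM} gave a second proof for normal operators,
extending the self-adjoint case of Mart\'{\i}nez-Avenda\~no \cite{MA}.
They use induction on $k$ and again treat interior and boundary points
separately, quoting \cite[Theorem 2.1]{LPS} for the former.

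The proof given here uses none of these results. It needs only linear
algebra, the spectral theorem for self-adjoint operators, and
compactness. There are two simplifications. First, a matrix $A$ either
has a vector $x\neq0$ with $\la Ax,x\ra=0$ and $Ax,A^*x$ dependent, which
lowers $k$ by one, or is congruent to a diagonal matrix, for which the
required subspace can be written down. Second, in infinite dimensions we
approach each direction separately from its two sides. One finite
covering of the circle then produces a suitable finite dimensional
compression, whether or not the point is on the boundary.

Several ideas are borrowed. The reduction to a diagonal matrix without
zero or opposite entries, and the choice of a half plane containing the
fewest entries, follow \cite{LS}. Deflation along an isotropic
eigenvector is a familiar step for Hermitian pencils (compare
\cite{Me}), and the Lagrange weights in Lemma \ref{diagonal} are
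classical in the study of interlacing and of pairs of diagonal quadrics.
From \cite{LPS} we take the half-open half planes (also central in
\cite{DM}), the removal of the kernel, the shape of the perturbation, and
the idea of covering the circle, which is used there for interior points.

Section 2 deals with matrices and Section 3 with the passage to infinite
dimensions. Section 4 completes the proof of (\ref{main-eq}). Section 5,
which is not needed for that proof, derives the companion results of
\cite{LPS} on the closure, the interior and the case $k=\infty$.

We end the introduction with notation and three immediate facts.
Subspaces are closed, and $k$ is finite unless stated otherwise. Put
$$q_A(x)=\la Ax,x\ra,\qquad
A_t=\im(e^{-it}A)=(e^{-it}A-e^{it}A^*)/(2i)\quad(t\in\IR).$$
A subspace is \emph{isotropic} for $A$ if $q_A$ vanishes on it. For
self-adjoint $G$, the phrase ``$G\ge0$ on $V$'' means that $q_G\ge0$ on
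$V$.

\begin{itemize}
\item[P1.] By polarization, $\lambda\in\Lambda_k(A)$ exactly when
$A-\lambda I$ has an isotropic subspace of dimension $k$.
\item[P2.] Hence $\lambda\notin\Lambda_k(A)$ if $q_{A-\lambda I}$
vanishes only at $0$ on some subspace of codimension less than $k$.
\item[P3.] Replacing $A$ by $e^{i\theta}S^*AS$, with $S$ invertible, does
not change the dimensions of the isotropic subspaces.
\end{itemize}

\section{Isotropic subspaces of matrices}

We begin with diagonal matrices. Let $e_1,\dots,e_n$ be the standard
basis of $\IC^n$.

\begin{lemma}\label{diagonal}
Let $z_1,\dots,z_n$ be nonzero complex numbers, no two on opposite rays
from $0$. Suppose that every line through $0$ that misses these points
has at least $k$ of them on each side. Then $D=\diag(z_1,\dots,z_n)$ has
an isotropic subspace of dimension $k$.
\end{lemma}

\begin{proof}
Among the sides of such lines choose one containing the least number of
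points, say $m\ge k$. By (P3) we may rotate, rescale and reorder the
points so that this side is the left half plane and
$$z_j=\varepsilon_j(1+ia_j),\qquad \varepsilon_j=\pm1,\qquad
a_1\le\dots\le a_n .$$
Exactly $m$ signs are negative, and equal $a_j$ carry equal signs. Put
$h_j=\varepsilon_1+\dots+\varepsilon_j$, so that $h_0=0$ and
$h_n=n-2m\ge0$. If $a_j<a<a_{j+1}$, the line through $0$ of slope $a$ has
$m+h_j$ points below it and $n-m-h_j$ above it. The minimality of $m$
gives $0\le h_j\le h_n$. These bounds then hold for every $j$, since $h$
is monotone along a run of equal $a_j$.

Partition $\{1,\dots,n\}$ into the sets
$$\{j:\ \{h_{j-1},h_j\}=\{l-1,l\}\},\qquad l=1,\dots,h_n .$$
Let $J$ be one of them. The walk $h_0,\dots,h_n$ crosses the interval
$[l-1,l]$ alternately up and down, starting and ending with an upward
step. So the signs along $J$ are $+,-,+,\dots,-,+$. Let $d$ of them be
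negative, so that $|J|=2d+1$. The numbers $a_j$, $j\in J$, are distinct,
and
$$w_j=\prod_{j'\in J\setminus\{j\}}(a_j-a_{j'})^{-1}$$
has sign $\varepsilon_j$. By Lagrange interpolation,
$\sum_{j\in J}w_jf(a_j)$ is the coefficient of $s^{2d}$ in any polynomial
$f(s)$ of degree at most $2d$. Hence, for each polynomial $p$ of degree
less than $d$,
$$q_D\Big(\sum_{j\in J}|w_j|^{1/2}p(a_j)e_j\Big)
=\sum_{j\in J}w_j(1+ia_j)|p(a_j)|^2=0 .$$
These vectors form an isotropic subspace of dimension $d$, supported on
$J$. The direct sum of these subspaces over all $J$ is isotropic and has
dimension $m$.
\end{proof}

The next result is the theorem of Li and Sze \cite[Theorem 2.2]{LS}.
Allowing finitely many exceptional directions makes the induction easier.

\begin{theorem}\label{matrix}
Let $A\in M_n$. Suppose that, for all but finitely many $t\in[0,2\pi)$,
we have $A_t\ge0$ on some subspace of dimension $k$. Then $A$ has an
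isotropic subspace of dimension $k$.
\end{theorem}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Call $x\neq0$
\emph{special} if $Ax$ and $A^*x$ are linearly dependent. Every matrix
has a special vector: take a null vector of $A$ or an eigenvector of
$A^{-1}A^*$. For special $x$, the subspace
$$M_x=\{Ax,A^*x\}^\perp=\{y:\ \la Ax,y\ra=\la Ay,x\ra=0\}$$
has codimension at most one.

\smallskip
\textbf{Case 1.} Some special $x$ has $q_A(x)=0$. Then $x\in M_x$, and
\begin{equation}\label{shift}
q_A(y+cx)=q_A(y)\qquad(y\in M_x,\ c\in\IC).
\end{equation}
For all but at most two $t\in[0,2\pi)$, the vector $A_tx$ has the same
span as $\{Ax,A^*x\}$, so $M_x=(A_tx)^\perp$. For such a $t$, suppose
that $A_t\ge0$ on $V$ and $\dim V=k$. If $x\in V$, the Cauchy--Schwarz
inequality for $A_t$ on $V$ gives $V\subseteq M_x$. If $x\notin V$, we
still have $\dim(V\cap M_x)\ge k-1$. In both cases the orthogonal
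projection of $V\cap M_x$ to $M'=M_x\cap x^\perp$ has dimension at least
$k-1$, and $A_t\ge0$ on it by (\ref{shift}). By induction, $M'$ contains
an isotropic subspace of dimension $k-1$. Adjoin $x$ and use
(\ref{shift}) again.

\smallskip
\textbf{Case 2.} Every special $x$ has $q_A(x)\neq0$. Fix one. Then
$\IC^n$ is the direct sum of $\IC x$ and $M_x$. A special vector $y$ of
the compression of $A$ to $M_x$ is also special for $A$, because a
combination of $Ay$ and $A^*y$ that is orthogonal to $M_x$ is orthogonal
to $x$ as well, and so is zero. We can therefore repeat the splitting
inside $M_x$, and we end with an invertible $S$ such that
$$D=S^*AS=\diag(z_1,\dots,z_n),\qquad |z_j|=1 .$$
If $z_j=-z_l$, then $S(e_j+e_l)$ is a special vector on which $q_A$
vanishes, which is excluded. For all but finitely many $t\in[0,2\pi)$, at
least $k$ of the numbers $\im(e^{-it}z_j)$ are nonnegative. A line through
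$0$ that misses the $z_j$ can be turned slightly without changing the
number of points on either side. So Lemma \ref{diagonal} applies to $D$,
and (P3) finishes the proof.
\end{proof}

\section{Reduction to finite dimensions}

Let $\cK$ be the family of \emph{half-open half planes}
$$\{\rho e^{is}:\rho>0,\ t\le s<t+\pi\}\quad\text{and}\quad
\{\rho e^{is}:\rho>0,\ t<s\le t+\pi\},\qquad t\in\IR .$$
Each $K\in\cK$ splits $\IC$ into $K$, $\{0\}$ and $-K$, and there is a
matching splitting of $\cH$ for any $A\in\BH$. Put $G=A_t$ and
$H=\pm\re(e^{-it}A)$, with the plus sign if $K$ is of the first kind and
the minus sign otherwise. Then $q_A(x)\in K$ means that either
$q_G(x)>0$, or $q_G(x)=0$ and $q_H(x)>0$. Let $H_0$ be the compression of
$H$ to $\ker G$. Define $\cH_+(K)$ as the sum of the spectral subspaces
of $G$ and $H_0$ for $(0,\infty)$. Define $\cH_-(K)$ in the same way with
$(-\infty,0)$, and put $\cH_0(K)=\ker H_0$. By construction,
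\begin{equation}\label{split}
\cH=\cH_+(K)\oplus\cH_0(K)\oplus\cH_-(K),
\end{equation}
the three summands reduce $A_t$, and $q_A$ maps their nonzero vectors
into $K$, $\{0\}$ and $-K$, respectively. If $A$ is normal, then $H$
commutes with $G$, so the summands reduce $A$ and $\cH_0(K)=\ker A$.

\begin{lemma}\label{cover}
Let $A\in\BH$. If $\dim\cH_+(K)\ge k$ for every $K\in\cK$, then the span
of the spaces $\cH_+(K)$ contains an isotropic subspace of dimension $k$.
\end{lemma}

\begin{proof}
Fix $t$. Let $K$ have arguments $(t,t+\pi]$, and choose
$V\subseteq\cH_+(K)$ of dimension $k$. The image of the unit sphere of
$V$ under $q_A$ is a compact subset of $K$, so its arguments lie in
$[t+\delta,t+\pi]$ for some $\delta>0$. Hence $A_s\ge0$ on $V$ for all
$s\in[t,t+\delta]$. In the same way, the half plane with arguments
$[t,t+\pi)$ gives a $k$-dimensional $V'$ and $\delta'>0$ such that
$A_s\ge0$ on $V'$ for all $s\in[t-\delta',t]$.

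Finitely many of the intervals $(t-\delta',t+\delta)$ cover $[0,2\pi]$.
Apply Theorem \ref{matrix} to the compression of $A$ to the sum of the
corresponding spaces $V$ and $V'$.
\end{proof}

\begin{theorem}\label{separate}
Let $A\in\BH$, and suppose that $A$ is normal or $\dim\cH<\infty$. Then
$0\notin\Lambda_k(A)$ if and only if $\codim\cH_-(K)<k$ for some
$K\in\cK$.
\end{theorem}

\begin{proof}
The condition is sufficient by (P2). Assume $0\notin\Lambda_k(A)$. If
$\dim\cH<\infty$, Theorem \ref{matrix} gives a $t$ for which $A_t$ has
fewer than $k$ nonnegative eigenvalues, and either $K$ belonging to this
$t$ will do.

If $A$ is normal, then $d=\dim\ker A<k$, and every $\cH_+(K)$ is
orthogonal to $\ker A$. An isotropic subspace of dimension $k-d$ in
$(\ker A)^\perp$ would give one of dimension $k$ on adding $\ker A$. So,
by Lemma \ref{cover}, $\dim\cH_+(K)<k-d$ for some $K$. Now use
(\ref{split}).
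\end{proof}

For normal $A$, the restrictions to $\cH_-(K)^\perp$ and $\cH_-(K)$ have
numerical ranges in $K\cup\{0\}$ and $-K$. Thus Theorem \ref{separate},
applied to $A-\lambda I$, is the decomposition theorem
\cite[Theorem 4.4]{LPS}.

\section{Low rank perturbations of $\Lambda_k(A)$}

In this section $1\le r<k\le\dim\cH$. It remains to find a perturbation
of the prescribed form.

\begin{lemma}\label{perturb}
Let $A\in\BH$ and $\lambda\in\IC$. Suppose that the splitting
{\rm(\ref{split})} for $B=A-\lambda I$ has $\codim\cH_-(K)<k$ for some
$K\in\cK$. Then $\lambda\notin\Lambda_{k-r}(A+F)$ for some
$F\in\cS_r(A)$.
\end{lemma}

\begin{proof}
By (P2), $\lambda\notin\Lambda_k(A)$. If $A=0$, then $\lambda\ne0$ and
$F=0$ works. So let $c=2\|A\|>0$. We first find $t$ and a subspace $N$ of
codimension less than $k$ such that $G=B_t$ satisfies:
\begin{itemize}
\item[(a)] $N$ reduces $G$, and $G\le0$ on $N$;
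\item[(b)] $q_B(v)\ne0$ for nonzero $v\in N$;
\item[(c)] $q_G(u)<c\|u\|^2$ for nonzero $u\in\cH$.
\end{itemize}
If $|\lambda|<\|A\|$, then $\|B\|<c$, and we take $N=\cH_-(K)$ with the
$t$ of $K$. If $|\lambda|\ge\|A\|$, choose $t$ with
$e^{-it}\lambda=i|\lambda|$, so that $G=A_t-|\lambda|I\le0$. A unit
vector $x\in\ker G$ has $\im(e^{-it}q_A(x))=|\lambda|\ge|q_A(x)|$, whence
$q_A(x)=\lambda$. So $\dim\ker G<k$, and we take $N=(\ker G)^\perp$.

Let $P$ be an orthogonal projection of rank $r$ whose range is contained
in $N^\perp$ or contains $N^\perp$. Put $F=-ie^{it}cP\in\cS_r(A)$, so
that $(B+F)_t=G-cP$. The subspace $N'=N+\ran P$ has codimension
$\max\{\codim N-r,0\}<k-r$. Each $x\in N'$ can be written as $u+v$ with
$u\in N^\perp\cap\ran P$ and $v\in N$, and by (a),
\begin{equation}\label{three}
q_{G-cP}(x)=\big(q_G(u)-c\|u\|^2\big)+q_G(v)-c\|Pv\|^2 .
\end{equation}
None of the three terms is positive. If $q_{B+F}(x)=0$, they all vanish.
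Then $u=0$ by (c), and $Pv=0$. Hence $q_B(v)=0$, and $v=0$ by (b). By
(P2), $\lambda\notin\Lambda_{k-r}(A+F)$.
\end{proof}

\begin{theorem}\label{main}
Let $A\in\BH$. Then $\Lambda_k(A)\subseteq\Lambda_{k-r}(A+F)$ for every
$F\in\cF_r$. If $A$ is normal or $\dim\cH<\infty$, and
$\cS_r(A)\subseteq\cS\subseteq\cF_r$, then
$$\Lambda_k(A)=\bigcap_{F\in\cS}\Lambda_{k-r}(A+F).$$
\end{theorem}

\begin{proof}
If $V$ is isotropic for $A-\lambda I$ and has dimension $k$, then
$V\cap\ker F$ is isotropic for $A+F-\lambda I$ and has dimension at least
$k-r$. This proves the inclusion. For the equality, let
$\lambda\notin\Lambda_k(A)$, apply Theorem \ref{separate} to
$A-\lambda I$, and then apply Lemma \ref{perturb}.
\end{proof}

\section{The closure, the interior and $\Lambda_\infty(A)$}

For self-adjoint $G$, let $\lambda_k(G)$ be the supremum, over subspaces
$V$ of dimension $k$, of the minimum of $q_G$ on the unit sphere of $V$.
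It is continuous in $G$. The inequality $\lambda_k(G)\le b$ holds if and
only if the spectral subspace of $G$ for $(b,\infty)$ has dimension less
than $k$, and also if and only if $G\le bI$ on a subspace of codimension
less than $k$. The compact convex set
$$\Omega_k(A)=\{\mu\in\IC:\ \im(e^{-it}\mu)\le\lambda_k(A_t)
\text{ for all } t\}$$
contains $\Lambda_k(A)$ by (P1). For matrices the two sets are equal by
Theorem \ref{matrix}. The next three theorems are Theorems 2.1, 3.2 and
5.1 of \cite{LPS}; $\cl$ denotes closure.

\begin{theorem}\label{interior}
Let $A\in\BH$ with $\dim\cH=\infty$. Then $\Lambda_k(A)$ contains the
relative interior of $\Omega_k(A)$, and $\cl(\Lambda_k(A))=\Omega_k(A)$.
\end{theorem}

\begin{proof}
By Theorem \ref{matrix}, the middle eigenvalue of a Hermitian matrix of
order $2m-1$ lies in its rank-$m$ numerical range. So $\im A$ compresses
to a scalar on some subspace of dimension $2k-1$, and $\re A$ does so on
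a $k$-dimensional subspace of that one. Thus $\Lambda_k(A)\neq\emptyset$,
which settles the case where $\Omega_k(A)$ is a point. In the other cases
it suffices to prove the first assertion.

Suppose it fails. After a translation, $0$ is a relative interior point
of $\Omega_k(A)$ and $0\notin\Lambda_k(A)$. Lemma \ref{cover} gives $K$
with $\dim\cH_+(K)<k$. After a rotation, $K$ has $t=0$, so that $G=\im A$
and $H=\pm\re A$. As $\lambda_k(G)\le0$, the set $\Omega_k(A)$ lies in the
closed lower half plane. It is therefore a real segment containing some
$[-\varepsilon,\varepsilon]$ with $\varepsilon>0$, and
\begin{equation}\label{lower}
\lambda_k(A_s)\ge\varepsilon|\sin s|\qquad(s\in\IR).
\end{equation}
If $\lambda_k(A_\pi)$ were positive, then $\lambda_k(A_s)$ would have a
positive minimum $\eta$ on $[\pi/2,3\pi/2]$, and $-i\eta$ would lie in
$\Omega_k(A)$. So $\lambda_k(-G)\le0$ as well, and $G$ has finite rank.
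Choose $\gamma>0$ such that $G$ has no eigenvalue in $(-\gamma,0)$.

A unit vector $x\perp\cH_+(K)$ is an orthogonal sum $u+v$ with
$q_G(u)\le-\gamma\|u\|^2$, $Gv=0$ and $q_H(v)\le0$. So for $\tau>0$,
$$q_{G+\tau H}(x)\le-\gamma\|u\|^2+2\tau\|H\|\,\|u\|
\le\tau^2\|H\|^2/\gamma .$$
Thus $\lambda_k(G+\tau H)\le\tau^2\|H\|^2/\gamma$. But (\ref{lower}) gives
$\lambda_k(G+\tau H)\ge\varepsilon\tau$, a contradiction for small $\tau$.
\end{proof}

\begin{theorem}\label{closed}
Let $A\in\BH$, $1\le r<k\le\dim\cH$ and
$\cS_r(A)\subseteq\cS\subseteq\cF_r$. Then
$\Omega_k(A)=\bigcap_{F\in\cS}\Omega_{k-r}(A+F)$.
\end{theorem}

\begin{proof}
Intersecting subspaces with $\ker F$ gives
$\lambda_k(A_t)\le\lambda_{k-r}((A+F)_t)$, and hence one inclusion.
Conversely, suppose $\im(e^{-it}\mu)>b=\lambda_k(A_t)$. Since
$b\ge-\|A\|$, we have $G=A_t-bI\le cI$ with $c=2\|A\|$. The spectral
subspace $N$ of $G$ for $(-\infty,0]$ has codimension less than $k$.
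Choose $P$, $F$ and $N'$ as in the proof of Lemma \ref{perturb}. By
(\ref{three}), $(A+F)_t\le bI$ on $N'$. So
$\lambda_{k-r}((A+F)_t)\le b$, and $\mu\notin\Omega_{k-r}(A+F)$.
\end{proof}

The essential numerical range $W_e(A)$ is the intersection of the sets
$\cl(W(A+F))$ over all $F$ of finite rank.

\begin{theorem}\label{infinite}
Let $A\in\BH$ with $\dim\cH=\infty$, and let $\cS$ be a set of finite rank
operators containing every $\cS_r(A)$. Then
\begin{enumerate}
\item $\bigcap_{k\ge1}\Omega_k(A)=\bigcap_{F\in\cS}\cl(W(A+F))=W_e(A)$;
\item $\Lambda_\infty(A)=\bigcap_{k\ge1}\Lambda_k(A)
=\bigcap_{F\in\cS}W(A+F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Theorem \ref{closed} with $r=k-1$ and Theorem \ref{interior} with
$k=1$ give the first equality. Taking for $\cS$ all operators of finite
rank gives the second.

(2) Clearly $\Lambda_\infty(A)\subseteq\Lambda_k(A)$. Let $\lambda$ lie in
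every $\Lambda_k(A)$. By (P2) we can choose unit vectors $x_1,x_2,\dots$
with $q_A(x_j)=\lambda$ and with $x_j$ orthogonal to $x_l$, $Ax_l$ and
$A^*x_l$ for $l<j$ (a standard construction; compare \cite{AS}). Their
closed span shows that $\lambda\in\Lambda_\infty(A)$. Also
$\lambda\in W(A+F)$ for all $F$ of finite rank, by Theorem \ref{main}.

Now let $\lambda\notin\Lambda_k(A)$ for some $k$. For $A-\lambda I$, Lemma
\ref{cover} gives $K$ with $\dim\cH_+(K)<k$, and $\dim\cH_0(K)<k$ because
this space is isotropic. So $\codim\cH_-(K)<2k$. Lemma \ref{perturb}, with
$(2k,2k-1)$ in place of $(k,r)$, gives $F\in\cS$ with
$\lambda\notin W(A+F)$.
\end{proof}

Theorems \ref{interior} and \ref{infinite} show that $\Lambda_\infty(A)$
contains the interior of $W_e(A)$ in $\IC$. In \cite[Theorem 5.2]{LPS}
this is stated for the relative interior, along with the assertion that
$\Lambda_\infty(A)$ is dense in $W_e(A)$ whenever it is nonempty. We do
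not recover those two statements, since both can fail when $W_e(A)$ is a
segment.

\begin{example}
Let $A$ be diagonal with entries $(-1)^n+i/n$, $n\ge1$. Then
$W_e(A)=[-1,1]$, while $W(A)$ lies in the open upper half plane. Since
$\Lambda_\infty(A)\subseteq W(A)\cap W_e(A)$, the set $\Lambda_\infty(A)$
is empty. For $B=A\oplus0$ on $\ell^2\oplus\ell^2$, the same reasoning
gives $\Lambda_\infty(B)=\{0\}$, although $W_e(B)=[-1,1]$.
\end{example}

\end{document}
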